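\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{center}\textbf{\Large A Short Proof of Purity for Break Points of $F$-crystals}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Fix a prime $p$ and an integer $n\ge 1$. For a perfect $\F_p$-algebra $R$, write $W(R)$ for its ring of Witt vectors and $\sigma$ for the Frobenius of $W(R)[1/p]$, and put $\tau=\sigma^n$. The ring $W(R)$ is $p$-torsion free and $p$-adically complete, and $p^jW(R)$ consists of the vectors whose first $j$ components vanish, cf.\ [Se79, Ch.\ II, \S6]. Thus $W(R)/p^jW(R)$ is the ring $W_j(R)$ of Witt vectors of length $j$, and $\tau(x)\equiv x^{p^n}\pmod p$ for $x\in W(R)$.

An $F^n$-crystal over $R$ is a finite projective $W(R)$-module $M$ with a $\tau$-linear map $F:M\to M$ that becomes bijective after inverting $p$. If $M$ has a chosen basis, let $[F^j]$ be the matrix for which $F^j(x)=[F^j]\,\tau^j(x)$ on column vectors. Then
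$$[F^{i+j}]=[F^i]\,\tau^i([F^j]).$$

\textbf{Theorem 0 (Dieudonn\'e--Manin, [Ka79, (1.3)])} {\it Let $(M,F)$ be an $F^n$-crystal of rank $r$ over an algebraically closed field $k$. Let $N$ be a positive multiple of $r!$, and let $\Lambda=W(k)[\pi]$, where $\pi=p^{1/N}$ and $\tau(\pi)=\pi$. Then $M\otimes\Lambda[1/p]$ has a basis $e_1,\dots,e_r$ with $F(e_i)=p^{\lambda_i}e_i$, where the numbers $0\le\lambda_1\le\dots\le\lambda_r$ lie in $\frac1{r!}\Z$ and depend only on $(M,F)$.}

The $\lambda_i$ are the Newton slopes. Taking wedge products of the $e_i$ shows that the slopes of $(\wedge^aM,\wedge^aF)$ are the sums $\lambda_{i_1}+\dots+\lambda_{i_a}$ with $i_1<\dots<i_a$. The Newton polygon joins the points $(i,\lambda_1+\dots+\lambda_i)$ for $0\le i\le r$. Its break points are its two end points and the points where its slope changes. They have integer coordinates. (Dividing all slopes by $n$, as is sometimes done, only rescales the vertical axis and does not affect the purity theorems below.)

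The next lemma is a form of Katz's basic slope estimate [Ka79, (1.4.3)]. We include a proof.

\textbf{Lemma 0} {\it Let $(M,F)$ be an $F^n$-crystal of rank $d\ge1$ over an algebraically closed field, with least Newton slope $\mu$. Let $v([F^j])$ be the least $p$-adic valuation of an entry of $[F^j]$. For all $j\ge0$ and all rational $\lambda$ with $0\le\lambda\le\mu$,}
$$(j-d+1)\lambda\le v([F^j])\le j\mu.$$

{\bf Proof of Lemma 0:} In Theorem 0 choose $N$ with $N\lambda\in\Z$, and put $M'=M\otimes\Lambda$. Multiply $e_1$ by a power of $\pi$ so that it lies in $M'\setminus\pi M'$. The equation $F^j(e_1)=p^{j\mu}e_1$ then gives the upper bound.

Put $\phi=p^{-\lambda}F$. The lattice $\pi^{-t}\sum_i\Lambda e_i$ is $\phi$-stable and contains $M'$ for large $t$. Hence $L=\sum_{i\ge0}\phi^i(M')$ is a free $\Lambda$-module of rank $d$. It is the increasing union of the submodules defined by $L_0=0$ and $L_{i+1}=M'+\phi(L_i)$. Their images in the $d$-dimensional space $L/\pi L$ obey the same recursion, so they are constant from the first repetition on. Therefore $L_d$ maps onto $L/\pi L$, and $L_d=L$ by Nakayama's lemma. We obtain
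$$\phi^j(M')\subset L=M'+\phi(M')+\dots+\phi^{d-1}(M')\subset p^{-(d-1)\lambda}M',$$
which is the lower bound. $\blacksquare$

Let $R$ be perfect and let $s\in\Spec R$. For $x\in W(R)[1/p]$, let $v_s(x)\in\Z\cup\{\infty\}$ be the $p$-adic valuation of the image of $x$ in $W(k(s))[1/p]$. For $x\in W(R)$ this is the index of the first Witt component of $x$ that does not vanish at $s$, counting from $0$. For a matrix $X$, let $v_s(X)$ be the minimum of $v_s$ over its entries, and let $v(X)=\min_s v_s(X)$. An empty minimum is $\infty$. We will use the following immediate properties.
\begin{itemize}
\item We have $v_s(\tau X)=v_s(X)$ and $v(XY)\ge v(X)+v(Y)$.
\item For each real $t$, the set $\{s\mid v_s(X)\ge t\}$ is closed.
\item As $R$ is reduced, for $j\in\Z$ we have $v(X)\ge j$ if and only if all entries of $X$ lie in $p^jW(R)$.
\end{itemize}

For $F^n$-crystals $\C$ over an arbitrary $\F_p$-scheme $S$ we refer to [Ka79, (2.1)]. All we need is that the pullbacks of $\C$ to perfect rings are pairs $(M,F)$ as above, compatibly with base change. In particular each $s\in S$ has a Newton polygon $NP(\C_s)$, computed over an algebraic closure of $k(s)$. If $S=\Spec R_0$ and $R=R_0^{\rm perf}$ is the perfect closure, then $\Spec R\to S$ is a homeomorphism, and we identify the two spaces. After shrinking $S$ around any given point, the module $M$ over $W(R)$ is free, because a basis of $M/pM$ lifts to a basis of $M$.

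\textbf{Theorem 1 (Grothendieck--Katz, [Ka79, Theorem 2.3.1])} {\it Let $\C$ be an $F^n$-crystal over an $\F_p$-scheme $S$ and let $\lambda\ge0$ be rational. The set of points at which all Newton slopes are at least $\lambda$ is closed.}

{\bf Proof of Theorem 1:} We may work over a perfect ring, with $M$ free of rank $d\ge1$. The set in question is then the closed set
$$\bigcap_{j\ge0}\{s\mid v_s([F^j])\ge(j-d+1)\lambda\}.$$
One inclusion is the lower bound of Lemma 0. The other follows from its upper bound on letting $j\to\infty$. $\blacksquare$

{\bf Notions of purity:}

Let $T$ be a reduced locally closed subscheme of $S$, with closure $\overline T$. Following Vasiu, $T$ is called \textbf{pure} in $S$ if the morphism $T\to S$ is affine. For locally Noetherian $S$, it is called \textbf{weakly pure} if every irreducible component of $\overline T\setminus T$ has codimension $1$ in $\overline T$. It is called \textbf{universally weakly pure} if its reduced preimage in every locally Noetherian $S$-scheme is weakly pure. Purity is stable under base change and implies weak purity [Gr67, (21.12.7)], so it implies universal weak purity.

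For a Newton polygon $\nu$ and a point $P_0$ of the plane, put
$$S_\nu=\{s\in S\mid NP(\C_s)=\nu\},\qquad S_{P_0}=\{s\in S\mid P_0\text{ is a break point of }NP(\C_s)\}.$$
These sets are locally closed, as will be seen below, and we give them the reduced structure. The following three theorems were stated by their authors for $n=1$.

\textbf{Theorem 2 (A. J. de Jong and F. Oort, [JO00, Theorem 4.1])} {\it If $S$ is locally Noetherian, each $S_\nu$ is universally weakly pure in $S$.}

\textbf{Theorem 3 (A. Vasiu, [Va06, Main Theorem B])} {\it If $S$ is reduced, each $S_\nu$ is pure in $S$.}

\textbf{Theorem 4 (Y. Yang, [Ya11, Theorem 1.1])} {\it If $S$ is locally Noetherian, each $S_{P_0}$ is universally weakly pure in $S$.}

The purpose of this note is to give an elementary proof of the next theorem. For locally Noetherian $S$ it is due to J. Li [Li14, Theorem 5], and a revised form of that proof was published by Li and Vasiu [LV19]. The argument given here needs no hypothesis on $S$.

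\textbf{Theorem 5} {\it Let $\C$ be an $F^n$-crystal over an $\F_p$-scheme $S$, and let $P_0$ be a point of the plane. Then $S_{P_0}$ is locally closed and pure in $S$.}

The idea is to show that the functions vanishing on the boundary of $S_{P_0}$ generate the unit ideal in the ring of functions on $S_{P_0}$. After a standard reduction, a high normalized iterate $B$ of Frobenius is $p$-adically small on the boundary and has small $2\times2$ minors everywhere. We solve $\tr(BG)=1$ locally on $S_{P_0}$. The smallness of the minors makes our solutions agree to a precision that suffices to glue them.

{\bf Proof of Theorem 5:} There are four steps.

\textbf{Step 1. Reduction to four estimates.}

The statement is local on $S$. So assume that $S=\Spec R_0$ and that the pullback of $\C$ to $R=R_0^{\rm perf}$ is free of rank $r$. We may assume that $P_0=(a,b)$ with integers $0\le a\le r$ and $b\ge0$, since otherwise $S_{P_0}$ is empty.

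Let $(M,F)$ be the $a$-th exterior power of this pullback. It has rank $d=\binom ra$, and we fix a basis of it. Let $\mu(s)$ and $\mu'(s)$ be the least slopes at $s$ of $M$ and of $\wedge^2M$. When $a\in\{0,r\}$ we have $d=1$ and we set $\mu'=\infty$. In terms of the slopes $\lambda_i$ of $\C_s$,
$$\mu(s)=\lambda_1+\dots+\lambda_a,\qquad\text{and}\qquad \mu'(s)=2\mu(s)+\lambda_{a+1}-\lambda_a\quad\text{if }0<a<r.$$
All slopes are multiples of $\varepsilon=1/r!$, so
$$S_{P_0}=\{s\mid \mu(s)=b\text{ and }\mu'(s)\ge2b+\varepsilon\}.$$
By Theorem 1, the conditions $\mu\ge b$ and $\mu'\ge2b+\varepsilon$ define a closed subset of $S$. Replace $S$ by this subset with its reduced structure. Then $S_{P_0}$ is the complement of the closed set $Z=\{s\mid\mu(s)\ge b+\varepsilon\}$. This proves local closedness, and it remains to show that $S_{P_0}$ is an affine scheme. Let $U=\Spec R\setminus Z$ be the corresponding open subscheme of $\Spec R$.

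For $j\ge0$ put $X_j=p^{-jb}[F^j]$, so that $X_{i+j}=X_i\,\tau^i(X_j)$. Write $\wedge^2X$ for the matrix of $2\times2$ minors of $X$, and put $c=d^2(2b+1)$. For all $j\ge0$, Lemma 0 gives
\begin{align}
v(X_j)&\ge-c,\\
v_s(X_j)&\le0&&\text{for }s\in U,\\
v_s(X_j)&\ge j\varepsilon-c&&\text{for }s\in Z,\\
v(\wedge^2X_j)&\ge j\varepsilon-c.
\end{align}
Indeed, (2) is the upper bound for $M$. The estimates (1) and (3) follow from the lower bound for $M$ with $\lambda=b$ and $\lambda=b+\varepsilon$. The estimate (4) follows from the lower bound for $\wedge^2M$ with $\lambda=2b+\varepsilon$, and is vacuous if $d=1$.

Now fix $m=(9c+1)\,r!$, so that $m\varepsilon-c=8c+1$, and factor
$$X_{3m}=ABC,\qquad A=X_m,\quad B=\tau^m(X_m),\quad C=\tau^{2m}(X_m).$$
Each of $A$, $B$, $C$ satisfies the same estimates as $X_m$.

\textbf{Step 2. Local solutions of a trace equation.}

\textbf{Lemma 1} {\it Let $s\in\Spec R$, let $t\ge0$ be an integer, and let $f\in W(R)$ satisfy $v_s(f)\le t$. Then the ideal $(f,\tau f,\dots,\tau^tf)$ of $W(R)$ contains $p^tu$ for some $u\in W(R)$ with $v_s(u)=0$.}

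{\bf Proof of Lemma 1:} We use induction on $t$. If $v_s(f)=0$, take $u=f$. Otherwise $t\ge1$, and we put $g=(\tau f-f^{p^n})/p\in W(R)$. As $v_s(f^{p^n})>v_s(f)=v_s(\tau f)$, we have $v_s(g)=v_s(f)-1$. By induction, $(g,\tau g,\dots,\tau^{t-1}g)$ contains $p^{t-1}u$ for some $u\in W(R)$ with $v_s(u)=0$. Multiply by $p$ and use $p\,\tau^ig=\tau^{i+1}f-(\tau^if)^{p^n}$. $\blacksquare$

{\bf Claim 1:} {\it Every $s\in U$ has an affine open neighborhood $\Spec R'\subset U$ for which there is a $d\times d$ matrix $Y$ over $W(R')[1/p]$ with}
\begin{equation}
\tr(ABCY)=1\qquad\text{and}\qquad v(Y)\ge-2c.
\end{equation}

{\bf Proof of Claim 1:} Let $J\subset W(R)[1/p]$ be the $W(R)$-submodule spanned by the entries of $X_{3m}$. By (1) and (2), the matrix $p^cX_{3m+c}$ has an entry $f\in W(R)$ with $v_s(f)\le c$. For $0\le i\le c$ we have
$$\tau^{-i}(X_{3m+c})=\tau^{-i}(X_i)\;X_{3m}\;\tau^{3m}(X_{c-i}).$$
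By (1), the entries of this product lie in $p^{-2c}J$, so $\tau^{-i}f\in p^{-c}J$. Lemma 1, applied to $\tau^{-c}f$ with $t=c$, gives $u\in W(R)$ with $v_s(u)=0$ and $p^cu\in p^{-c}J$. Thus $u\in p^{-2c}J$, which means that $u=\tr(X_{3m}Y_0)$ for a matrix $Y_0$ with $v(Y_0)\ge-2c$.

Choose an affine open neighborhood $\Spec R'\subset U$ of $s$ on which $u \bmod p$ is invertible. The ring $R'$ is perfect, and $u$ is a unit of the $p$-adically complete ring $W(R')$. Take $Y=u^{-1}Y_0$. $\blacksquare$

\textbf{Step 3. Gluing the solutions.}

To a solution $Y$ of (5) we attach the matrix $G=CYA$. By (1) and (5),
\begin{equation}
\tr(BG)=1\qquad\text{and}\qquad v(G)\ge-4c.
\end{equation}

{\bf Claim 2:} {\it If $Y$ and $Y'$ solve (5) over the same affine open subscheme of $U$, then $G=CYA$ and $G'=CY'A$ satisfy $v(G-G')\ge c+1$.}

{\bf Proof of Claim 2:} For any $d\times d$ matrices $X$ and $E$, the $(i,j)$ entry of $XEX-\tr(XE)X$ is
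$$\sum_{\alpha,\beta}(X_{i\alpha}X_{\beta j}-X_{ij}X_{\beta\alpha})\,E_{\alpha\beta}.$$
Each bracket is zero or, up to sign, a $2\times2$ minor of $X$. Consequently
\begin{equation}
\tr(XE)=1\quad\Longrightarrow\quad v(XEX-X)\ge v(\wedge^2X)+v(E).
\end{equation}
Put $E=YAB$ and $E'=BCY'$. Then $\tr(CE)=\tr(AE')=1$ and $v(E),v(E')\ge-4c$. As in the proof that inverses are unique, we compute $GBG'$ in two ways:
$$GBG'-G'=(CEC-C)\,Y'A,\qquad GBG'-G=CY\,(AE'A-A).$$
We have $v(Y'A),v(CY)\ge-3c$, and (4) gives $v(\wedge^2C),v(\wedge^2A)\ge8c+1$. By (7), both differences have $v\ge(8c+1)-4c-3c=c+1$. Subtracting them proves the claim. $\blacksquare$

Cover $U$ by affine open subschemes as in Claim 1. By (6), each of the resulting matrices $p^{4c}G$ has entries in the corresponding ring $W(R')$. By Claim 2, these matrices agree modulo $p^{5c+1}$ on the pairwise intersections, which are affine. So the first $5c+1$ Witt components of their entries glue to elements of the ring $\Gamma=\Gamma(U,\mathcal O_U)$. We obtain a matrix $H$ over $W_{5c+1}(\Gamma)$ with
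\begin{equation}
\tr\big((p^cB)\,H\big)=p^{5c}\quad\text{in }W_{5c+1}(\Gamma),
\end{equation}
since by (6) this identity holds on each member of the cover.

\textbf{Step 4. Conclusion: $S_{P_0}$ is affine.}

Let $I\subset R$ be the ideal of all functions vanishing on $Z$. By (3), we have $v_s(p^cB)\ge9c+1$ for every $s\in Z$. In particular the first $5c+1$ Witt components of each entry of $p^cB$ lie in $I$. Therefore (8) shows that $p^{5c}=(0,\dots,0,1)$ is zero in $W_{5c+1}(\Gamma/I\Gamma)$. This forces $I\Gamma=\Gamma$, so we can write
$$f_1g_1+\dots+f_lg_l=1\qquad\text{with }f_i\in I,\ g_i\in\Gamma.$$
The principal open sets $D(f_i)$ of $\Spec R$ lie in $U$ because $f_i\in I$, and by this relation they cover $U$.

We return from $R$ to the reduced ring $R_0\subset R$. The relation is preserved when every $f_i$ and $g_i$ is replaced by its $p$-th power. Doing so finitely often, we can arrange first that all $f_i$ lie in $R_0$, and then that each of the finitely many restrictions $g_i|_{D(f_j)}\in R[1/f_j]$ lies in the subring $R_0[1/f_j]$. The $g_i$ are then functions on $S_{P_0}$.

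Thus $f_1,\dots,f_l$ generate the unit ideal of $\Gamma(S_{P_0},\mathcal O)$, and the open subscheme of $S_{P_0}$ where $f_i$ is invertible is the affine scheme $\Spec R_0[1/f_i]$. A scheme with such a finite family of global functions is affine [Ha77, Ch.\ II, Exercise 2.17(b)]. This proves Theorem 5. $\blacksquare$

We recall from [Li14] two applications, which now hold over any base.

First application of Theorem 5:

\textbf{Proposition 1} {\it For an $F^n$-crystal over an $\F_p$-scheme $S$, each $S_\nu$ is locally closed and pure in $S$. Moreover, Theorems 2, 3 and 4 hold for all $n\ge1$.}

{\bf Proof of Proposition 1:} We may assume that $S$ is affine and that $\C$ has constant rank equal to the width of $\nu$. By Theorem 1 for the exterior powers of $\C$, the set $S_{\ge\nu}$ where the Newton polygon lies on or above $\nu$ is closed. A convex polygon passing through all the break points $Q_0,\dots,Q_t$ of $\nu$ lies on or below $\nu$. Hence
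$$S_\nu=S_{\ge\nu}\cap S_{Q_0}\cap\dots\cap S_{Q_t}.$$
This is a finite intersection of affine locally closed subschemes of an affine scheme, so it is affine. This gives Theorem 3. Theorems 2 and 4 follow because purity implies universal weak purity. $\blacksquare$

Second application of Theorem 5:

The $p$-rank of $\C_s$ is the multiplicity of its Newton slope $0$.

\textbf{Corollary 1} {\it For an $F^n$-crystal over an $\F_p$-scheme $S$ and an integer $t\ge0$, the locus where the $p$-rank equals $t$ is pure in $S$.}

{\bf Proof of Corollary 1:} For $t\ge1$ this locus is $S_{(t,0)}$. For $t=0$ and constant rank $r$, it is the set where all slopes are at least $1/r!$, which is closed by Theorem 1. $\blacksquare$

For locally Noetherian $S$, Corollary 1 is due to Deligne (for $n=1$), Vasiu and Li. See [LV19], which also gives a separate proof of this special case by Artin--Schreier equations. Weak purity of these loci is due to Zink [Zi01, Proposition 5].

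Remark 1: The proofs of Theorem 5 in [Li14] and [LV19] follow the method of [Va06]. They reduce to a complete normal local domain by excellence and Chevalley's theorem. They then apply Katz's isogeny theorem and Newton--Hodge decomposition [Ka79, Theorems 2.6.1 and 2.4.2] over perfections of discrete valuation rings. The resulting truncated morphisms are descended using quasi-sections and Vasiu's lifting theorem [Va06, Theorem 5.1.1], and extended across codimension $2$. A specialization argument in a scheme of homomorphisms finishes the proof. Steps 2 to 4 above replace all of this. The only theorem on the structure of crystals that we have taken without proof is that of Dieudonn\'e and Manin.

Remark 2: Several ingredients are borrowed. Lemma 0 and the deduction of Theorem 1 from it are Katz's. The passage to an exterior power and to a closed subset in Step 1 is adapted from [Ya11] and [Li14]. That Witt vectors of a fixed finite length suffice to prove affineness is an idea of [Va06]. High iterates of $p^{-b}F$ are used in [Ya11, Section 2] to find the rank one part of slope $b$ over a field. The operator $f\mapsto(\tau f-f^{p^n})/p$ in Lemma 1 is, for $n=1$, the $p$-derivation of Joyal and Buium. That lemma is an iterated form of the relation $p\in(f,\sigma f)$ for distinguished elements $f$ in [BS22, Lemma 2.25].

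\bigskip
\textbf{\Large References}

[BS22] Bhargav Bhatt and Peter Scholze: {\it Prisms and prismatic cohomology}, Ann. of Math. (2) 196 (2022), no. 3, 1135--1275.

[Gr67] Alexander Grothendieck: {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Inst. Hautes \'Etudes Sci. Publ. Math. 32 (1967).

[Ha77] Robin Hartshorne: {\it Algebraic geometry}, Grad. Texts in Math., vol. 52, Springer-Verlag, 1977.

[JO00] Aise Johan de Jong and Frans Oort: {\it Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000), no. 1, 209--241.

[Ka79] Nicholas M. Katz: {\it Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

[Li14] Jinghao Li: {\it Purity results on $F$-crystals}, preprint, 2014, arXiv:1411.4699.

[LV19] Jinghao Li and Adrian Vasiu: {\it Purity of crystalline strata}, Tunisian J. Math. 1 (2019), no. 4, 519--538, arXiv:1801.09593.

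[Se79] Jean-Pierre Serre: {\it Local fields}, Grad. Texts in Math., vol. 67, Springer-Verlag, 1979.

[Va06] Adrian Vasiu: {\it Crystalline boundedness principle}, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), no. 2, 245--300.

[Ya11] Yanhong Yang: {\it An improvement of de Jong--Oort's purity theorem}, M\"unster J. Math. 4 (2011), 129--140, arXiv:1004.3090.

[Zi01] Thomas Zink: {\it On the slope filtration}, Duke Math. J. 109 (2001), no. 1, 79--95.

\end{document}
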